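# A Pathwise Proof of Asymptotic Optimality for the Free Boundary Policy in the Crisscross Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Liu and Saha proved that the crisscross network in heavy traffic, in the cost regime known as Case IIB, has an asymptotically optimal threshold policy whose idling rule is given by a free boundary. Their proof splits the trajectory into nested excursions and estimates each one by large deviations. We give a short proof of the same theorem, for the same policy and under the same assumptions. One union bound produces an event, unrelated to the policy, on which the arrival and service processes are regular over all time windows at once. On that event the analysis is deterministic. It shows that the workload is close to a Lipschitz function of the driving noise, namely the function that solves the limiting control problem. The argument also removes the restriction on the ratio of the two thresholds.

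**AMS subject classifications:** Primary 60K25, 90B36; secondary 60J70.

**Keywords:** Crisscross network, heavy traffic, threshold policies, Brownian control problems, free boundary, Skorohod map.

## 1. Introduction

Scheduling problems for queueing networks can rarely be solved exactly. For heavily loaded networks, Harrison [11] proposed solving a Brownian control problem instead and translating its solution back into a scheduling rule. The Brownian problem reduces to a singular control problem for the workload, called the equivalent workload formulation (EWF) [12]. It then remains to prove that the translated rule is asymptotically optimal. For rules with logarithmic thresholds, the usual method combines excursions with large deviation estimates, and goes back to Bell and Williams [2].

The crisscross network of Harrison and Wein [13] is the basic example with a two-dimensional workload. Server 1 handles Classes 1 and 2. Class 1 jobs then leave, while Class 2 jobs become Class 3 jobs and visit Server 2. Martins, Shreve and Soner [15] classified the problem according to the holding costs $c_j$ and service rates $\mu_j$. In their Case IIA the optimal workload is a Brownian motion reflected normally in the quadrant, and asymptotically optimal policies were obtained in [15, 4]. Numerical solutions for the various cases are studied in [1].

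We consider Case IIB, in which $c_1\mu_1\le c_2\mu_2<c_3\mu_2$. Here it can pay to idle Server 1 while it has work. Budhiraja and Ross [7] showed that the optimal workload is reflected at a free boundary $w_1=\Psi(w_2)$. Budhiraja, Liu and Saha [6] built a threshold policy from $\Psi$ and proved that it is asymptotically optimal. Most of their effort goes into three estimates [6, Theorems 5.4, 5.5 and Lemma 5.7]. The proofs use several nested families of stopping times, counts of excursions, restarts of the renewal processes and bounds on residual times.

The purpose of this paper is to prove the theorem of [6] without that apparatus. There are three observations.

1. Only three comparisons between arrival and service processes matter, and in each of them one process is strictly slower than the other. With high probability, the slower one never leads by more than $O(\log n)$, over *any* two time windows of equal length.
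2. The windows may therefore be chosen after seeing the whole trajectory. Looking back over one interval shows that Buffers 1 and 3 are never both large. Looking back over another shows that Server 2 idles only when it has almost no workload.
3. The free boundary constraint needs no probability. A suitable function of Buffers 2 and 3 decreases only at Class 2 completions, and the policy serves Class 2 only when this function is above a fixed level.

An exact identity for the holding cost then reduces the theorem to the continuous mapping theorem.

The tools are classical. The uniform bound on increments is of Erdős–Rényi type [10]. Looking back to the last time a queue was small is a standard route to state space collapse (see Reiman [16]). Lemma A.1 is a one-dimensional version of the perturbed Skorohod estimates of Williams [17].

Apart from textbook probability, our only input is the solution of the EWF in [7], which [6] also quotes and on which the definition of the policy rests. No result of [6] is used. The asymptotic lower bound on the cost is taken in [6] from Budhiraja and Ghosh [5], where the rates satisfy a slightly stronger convergence condition, so we include a direct proof. It uses compactness of monotone controls instead of time rescaling, an idea found in [14, 8].

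Section 2 describes the network and Section 3 states the theorem. Section 4 recalls the EWF and its solution. Section 5 derives the theorem from three lemmas and the lower bound, all of which are proved in Section 6. The appendix concerns the Skorohod map.

We write $x^-=\max\{-x,0\}$ and $\|f\|_t=\sup_{s\le t}|f(s)|$. Processes are right continuous with left limits, and $\Rightarrow$ denotes convergence in law. The letter $K$ denotes a finite constant independent of $n$, and $\eta_n$ denotes a deterministic sequence tending to $0$. Both may change from line to line, and neither depends on time or on the sample point.

## 2. Queueing Network Model

### 2.1. Network structure

Let $\{u_k(i)\}_{i\ge1}$, $k=1,2$, and $\{v_j(i)\}_{i\ge 1}$, $j=1,2,3$, be five independent sequences of i.i.d. strictly positive random variables. They have mean $1$ and variances $\sigma_k^2$ and $\varsigma_j^2$. In the $n$th network the arrival and service processes are
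$$
A^n_k(t)=\max\Big\{l\ge0:\sum_{i\le l}u_k(i)\le\lambda^n_kt\Big\},\qquad
S^n_j(t)=\max\Big\{l\ge0:\sum_{i\le l}v_j(i)\le\mu^n_jt\Big\}.
$$
We call these the five *primitive processes*.

**Assumption 2.1.** $\lambda^n_k\to\lambda_k\in(0,\infty)$ and $\mu^n_j\to\mu_j\in(0,\infty)$.

**Assumption 2.2.** With $\rho_k=\lambda_k/\mu_k$ for $k=1,2$ and $\rho_3=\lambda_2/\mu_3$, we have $\rho_1+\rho_2=\rho_3=1$. Moreover, for some real $b_1,b_2,b_3$,
$$
\sqrt n\,(\lambda^n_k/\mu^n_k-\rho_k)\to b_k\quad(k=1,2),\qquad \sqrt n\,(\lambda^n_2/\mu^n_3-1)\to b_3 .
$$

**Assumption 2.3.** The variables $u_k(1)$ and $v_j(1)$ have finite moment generating functions near $0$.

Assumption 2.2 implies
$$
\lambda_1<\mu_1,\qquad \mu_3=\lambda_2<\mu_2. \tag{2.1}
$$

### 2.2. Scheduling control

A policy is a process $T^n=(T^n_1,T^n_2,T^n_3)$, where $T^n_j(t)$ is the time spent on Class $j$ during $[0,t]$. The network starts empty. The idle times and queue lengths are
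$$
I^n_1(t)=t-T^n_1(t)-T^n_2(t),\qquad I^n_2(t)=t-T^n_3(t),
$$
$$
Q^n_k=A^n_k-S^n_k\circ T^n_k\quad(k=1,2),\qquad Q^n_3=S^n_2\circ T^n_2-S^n_3\circ T^n_3. \tag{2.2}
$$

For $m\in\mathbb N^5$, let $\mathcal G(m)$ be generated by the first $m_1,\dots,m_5$ terms of the five sequences. Put
$$
\pi^n(t)=\big(A^n_k(nt)+1,\ k=1,2;\ \ S^n_j(T^n_j(nt))+1,\ j=1,2,3\big).
$$
As in [5, 6], the policy is *admissible* if the following hold.

1. The processes $T^n_j$ and $I^n_k$ are continuous, nondecreasing and start at $0$, and $Q^n\ge0$.
2. For all $t$ and $m$, $\{\pi^n(t)=m\}\in\mathcal G(m)$, and $I^n(nt)$ is measurable with respect to
$$
\mathcal G^n_t=\{E:\ E\cap\{\pi^n(t)=m\}\in\mathcal G(m)\text{ for all }m\}.
$$

Each $T^n_j$ is then $1$-Lipschitz. Since $\pi^n$ is nondecreasing, $\{\mathcal G^n_t\}$ is a filtration.

### 2.3. Scaled processes

The workload is $W^n=\Lambda^nQ^n$, where
$$
\Lambda^nq=\Big(\frac{q_1}{\mu^n_1}+\frac{q_2}{\mu^n_2},\ \frac{q_2+q_3}{\mu^n_3}\Big).
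$$
Set $\bar T^n(t)=T^n(nt)/n$ and $\hat Q^n(t)=Q^n(nt)/\sqrt n$, and define $\hat W^n$ and $\hat I^n$ in the same way as $\hat Q^n$. Let
$$
\hat A^n_k(t)=\frac{A^n_k(nt)-\lambda^n_knt}{\sqrt n},\qquad \hat S^n_j(t)=\frac{S^n_j(nt)-\mu^n_jnt}{\sqrt n}.
$$
By (2.2), $\hat W^n=\hat B^n+\hat I^n$, where
$$
\begin{aligned}
\hat B^n_1(t)&=\sum_{k=1}^2\frac{\hat A^n_k(t)-\hat S^n_k(\bar T^n_k(t))}{\mu^n_k}+\sqrt n\Big(\frac{\lambda^n_1}{\mu^n_1}+\frac{\lambda^n_2}{\mu^n_2}-1\Big)t,\\
\hat B^n_2(t)&=\frac{\hat A^n_2(t)-\hat S^n_3(\bar T^n_3(t))}{\mu^n_3}+\sqrt n\Big(\frac{\lambda^n_2}{\mu^n_3}-1\Big)t .
\end{aligned}\tag{2.3}
$$

## 3. Main Result

Fix $\gamma>0$ and strictly positive holding costs $\mathbf c=(c_1,c_2,c_3)$. The cost of a policy is
$$
\hat J^n(T^n)=\mathbb E\int_0^\infty e^{-\gamma t}\,\mathbf c\cdot\hat Q^n(t)\,dt .
$$

**Assumption 3.1** (Case IIB). $c_1\mu_1\le c_2\mu_2<c_3\mu_2$.

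Given $c,l_0>1$ and $g_0>0$, put
$$
L^n=\lfloor l_0\log n\rfloor,\qquad C^n=\lfloor cl_0\log n\rfloor,\qquad r^n=\mu^n_2/\mu^n_1,\qquad \Delta^n=W^n_1-\sqrt n\,\Psi(W^n_2/\sqrt n),
$$
where $\Psi$ is the free boundary of Theorem 4.1. Only large $n$ matter, so we assume $2\le L^n\le C^n-1$. The following is the policy of [6, Definition 3.2], with its cases regrouped.

**Definition 3.2** (Control policy). Server 2 works whenever $Q^n_3>0$. Server 1 acts on the current state as follows.

- **(R1)** If $Q^n_2=0$, it serves Class 1 when $Q^n_1>0$ and idles otherwise.
- **(R2)** If $Q^n_2>0$ and $Q^n_3-r^nQ^n_1<L^n$, it serves Class 2 when $Q^n_3<C^n-1$ and Class 1 otherwise.
- **(R3)** If $Q^n_2>0$ and $Q^n_3-r^nQ^n_1\ge L^n$, it serves Class 1 when $r^nQ^n_1\ge C^n-L^n+2$. Otherwise it serves Class 2 when $\Delta^n\ge g_0$ and idles when $\Delta^n<g_0$.

**Remark 3.1.** The policy is admissible. It never serves an empty buffer: when (R2) selects Class 1, we have $r^nQ^n_1>Q^n_3-L^n\ge0$. For the second condition, fix $m$ and rerun the network with every term of index beyond $m$ replaced by $1$. The new run is $\mathcal G(m)$-measurable. It agrees with the original up to the first time one of the five counts reaches the corresponding coordinate of $m$. Hence the event $\{\pi^n(t)=m\}$, and the value of $I^n(nt)$ on it, are the same in both runs.

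**Theorem 3.3.** *Under Assumptions 2.1–2.3 and 3.1 there is $\bar l\in(1,\infty)$ such that, for all $c>1$, $l_0\ge\bar l$ and $g_0>0$, the policies $T^n$ of Definition 3.2 satisfy*
$$
\lim_{n\to\infty}\hat J^n(T^n)=\inf\,\liminf_{n\to\infty}\hat J^n(\tilde T^n),
$$
*where the infimum is over all sequences $\{\tilde T^n\}$ of admissible policies.*

This contains [6, Theorem 3.3], which asserts the conclusion for some $c>1$.

**Remark 3.2.** The constant $\bar l$ is explicit. By (2.1) we can fix $\epsilon\in(0,1/2]$ with
$$
(1+\epsilon)\lambda_k<(1-\epsilon)\mu_k,\qquad k=1,2. \tag{3.1}
$$
Next fix $\theta>0$ such that, for both signs and each $\zeta\in\{u_1(1),u_2(1),v_1(1),v_2(1),v_3(1)\}$,
$$
\mathbb E\,e^{\theta(\pm(\zeta-1)-\epsilon)}\le1. \tag{3.2}
$$
This is possible because the left side equals $1$ at $\theta=0$ and has derivative $-\epsilon$ there. We take $\bar l=1+24/\theta$.

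## 4. Brownian Control Problem and Equivalent Workload Formulation

The cost rate in the EWF is the Lipschitz function
$$
\hat h(w)=\max\Big\{c_1\mu_1w_1+\frac{\mu_3}{\mu_2}(c_2\mu_2-c_1\mu_1)w_2,\ \ (c_2-c_3)\mu_2w_1+c_3\mu_3w_2\Big\},
$$
which is nonnegative on $\mathbb R^2_+$. Let $\Lambda=\lim\Lambda^n$, $r=\mu_2/\mu_1$ and $\alpha=c_3-c_2+c_1/r>0$. At $w=\Lambda q$, the two linear forms above equal $\mathbf c\cdot q-\alpha q_3$ and $\mathbf c\cdot q-\alpha rq_1$. Thus
$$
\mathbf c\cdot q=\hat h(\Lambda q)+\alpha\min\{rq_1,q_3\}.
$$
Since $\Lambda^n\to\Lambda$ and $r^n\to r$, it follows that
$$
\big|\mathbf c\cdot q-\hat h(\Lambda^nq)-\alpha\min\{r^nq_1,q_3\}\big|\le\eta_n\,\mathbf c\cdot q,\qquad q\in\mathbb R^3_+. \tag{4.1}
$$
This estimate lets us work with the EWF alone, without returning to the three-dimensional Brownian problem.

Let $\hat A_k$ and $\hat S_j$ be independent driftless Brownian motions with variance parameters $\lambda_k\sigma_k^2$ and $\mu_j\varsigma_j^2$. The limiting form of (2.3) is the Brownian motion
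$$
B_1(t)=\sum_{k=1}^2\frac{\hat A_k(t)-\hat S_k(\rho_kt)}{\mu_k}+(b_1+b_2)t,\qquad
B_2(t)=\frac{\hat A_2(t)-\hat S_3(t)}{\mu_3}+b_3t. \tag{4.2}
$$
Its covariance matrix is taken to be nonsingular. This is a standing hypothesis of [7], and so is implicit in the definition of the policy in [6]. We use it only through Theorem 4.1.

The value function of the EWF is
$$
J^*(w)=\inf\ \mathbb E\int_0^\infty e^{-\gamma t}\,\hat h\big(w+B(t)+I(t)\big)\,dt,\qquad w\in\mathbb R^2_+. \tag{4.3}
$$
The infimum is over all filtered probability spaces carrying an $\{\mathcal F_t\}$-Brownian motion with the law of $B$, and all adapted, nonnegative, nondecreasing $I$ with $w+B+I\ge0$. Fixing the probability space gives the same value [7, Proposition 2.1].

Let $\Gamma(f)(t)=f(t)+\sup_{s\le t}f(s)^-$ be the Skorohod map.

**Theorem 4.1** ([7, Theorem 3.1, Lemma 5.1 and Theorem 5.2]). *The function $J^*$ is $C^1$ on $\mathbb R^2_+$. The function*
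$$
\Psi(w_2)=\sup\{w_1\ge0:\partial_{w_1}J^*(w_1,w_2)=0\}
$$
*is nondecreasing, vanishes at $0$, and is Lipschitz with constant at most $\mu_3/\mu_2$. Define $\Phi=(\Phi_1,\Phi_2)$ by*
$$
\Phi_2(f)=\Gamma(f_2),\qquad \Phi_1(f)=\Gamma\big(f_1-\Psi(\Phi_2(f))\big)+\Psi(\Phi_2(f)).
$$
*Then $W^*=\Phi(B)$ satisfies $J^*(0)=\mathbb E\int_0^\infty e^{-\gamma t}\hat h(W^*(t))\,dt$.*

Both $\Gamma$ and $\Psi$ are Lipschitz, so
$$
\Phi(0)=0,\qquad\|\Phi(f)-\Phi(f')\|_t\le K\|f-f'\|_t. \tag{4.4}
$$

## 5. Proof of asymptotic optimality

The proof has the usual two halves.

**Theorem 5.1.** *Every sequence of admissible policies satisfies $\liminf_n\hat J^n(\tilde T^n)\ge J^*(0)$.*

**Theorem 5.2.** *Let $c>1$, $l_0\ge\bar l$ and $g_0>0$. Under the policies of Definition 3.2, $\hat J^n(T^n)\to J^*(0)$ and $(\hat W^n,\hat I^n)\Rightarrow(W^*,W^*-B)$.*

*Proof of Theorem 3.3.* The infimum is at least $J^*(0)$ by Theorem 5.1. The admissible sequence $\{T^n\}$ attains this value by Theorem 5.2. ∎

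Theorem 5.2 rests on three lemmas, proved in Section 6. The first concerns the primitive processes alone. Put
$$
M_n=24\,\theta^{-1}\log n+2 .
$$

**Lemma 5.3.** *For all large $n$ there is an event $G_n$, with $\mathbb P(G_n^c)\le10n^{-2}$, on which*
$$
N(s+\ell)-N(s)\le N'(s'+\ell)-N'(s')+M_n \tag{5.1}
$$
*for each pair $(N,N')\in\{(A^n_1,S^n_1),\,(A^n_2,S^n_2),\,(S^n_3,S^n_2)\}$ and all intervals $[s,s+\ell]$ and $[s',s'+\ell]$ contained in $[0,n^2]$.*

The second lemma is deterministic and describes the behaviour of the policy. To absorb the difference between $\mu^n$ and $\mu$, let
$$
\kappa_n=\min\Big\{1,\frac{\mu_2\,\mu^n_3}{\mu_3\,\mu^n_2}\Big\},\qquad\text{so that }\kappa_n\to1 .
$$

**Lemma 5.4.** *Let $l_0\ge\bar l$ and let $n$ be large. Under the policy of Definition 3.2, the following hold on $G_n$ for all $t\le n^2$.*

- (a) $\min\{r^nQ^n_1(t),Q^n_3(t)\}\le C^n+1+r^n(M_n+1)$.
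- (b) *If $Q^n_3(t)=0$, then $Q^n_2(t)\le M_n+1$.*
- (c) $W^n_1(t)-\kappa_n\sqrt n\,\Psi(W^n_2(t)/\sqrt n)\ge-(C^n+1)/\mu^n_2$.

The third lemma collects standard facts that hold for any policy.

**Lemma 5.5.** *Consider any sequence of admissible policies.*

- (i) $\mathbb E\|\hat B^n\|_t^2\le K(1+t)^2$ *and* $\mathbb E|\hat Q^n(t)|^2\le Kn(1+t)^2$.
- (ii) *Along any subsequence on which the costs are bounded, $\bar T^n(t)\to\rho t$ locally uniformly in probability, where $\rho=(\rho_1,\rho_2,\rho_3)$, and $(\hat A^n,\hat S^n,\hat B^n)\Rightarrow(\hat A,\hat S,B)$.*

*Proof of Theorem 5.2.* Fix $t\le n$, work on $G_n$, and write $R=1+\|\hat B^n\|_t$. Note that $C^n$ and $M_n$ are $o(\sqrt n)$.

*The workload.* We have $\hat W^n_2=\hat B^n_2+\hat I^n_2\ge0$. By Lemma 5.4(b), $\hat I^n_2$ increases on $[0,t]$ only when $\hat W^n_2\le\eta_n$. The approximate reflection estimate, Lemma A.1, gives
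$$
\|\hat W^n_2-\Phi_2(\hat B^n)\|_t\le\eta_n, \tag{5.2}
$$
and in particular $\|\hat W^n_2\|_t\le KR$. Next consider
$$
z=\hat W^n_1-\Psi(\hat W^n_2)=\big[\hat B^n_1-\Psi(\hat W^n_2)\big]+\hat I^n_1 .
$$
By Lemma 5.4(c), on $[0,t]$ we have
$$
z\ge-\eta_n-(1-\kappa_n)\Psi(\hat W^n_2)\ge-\eta_nR .
$$
Server 1 idles only under (R1), where then $W^n_1=0$, or under (R3). In both cases $\Delta^n<g_0$. So $\hat I^n_1$ increases only when $z<g_0/\sqrt n$, and Lemma A.1 gives
$$
\|z-\Gamma(\hat B^n_1-\Psi(\hat W^n_2))\|_t\le\eta_nR .
$$
Combining this with (5.2) and the Lipschitz properties of $\Gamma$ and $\Psi$, we obtain
$$
\|\hat W^n-\Phi(\hat B^n)\|_t\le\eta_nR. \tag{5.3}
$$

*The cost.* Put $H^n(t)=\hat h(\Phi(\hat B^n)(t))$. By (5.3) and (4.4), $\mathbf c\cdot\hat Q^n(t)\le K|\hat W^n(t)|\le KR$. Hence (4.1), Lemma 5.4(a) and (5.3) give
$$
|\mathbf c\cdot\hat Q^n(t)-H^n(t)|\le\eta_nR\qquad\text{on }G_n,\ \ t\le n .
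$$
For every $t\ge0$, Lemma 5.5(i) and (4.4) give $\mathbb E[H^n(t)^2]\le K(1+t)^2$. Applying the Cauchy–Schwarz inequality on $G_n^c$, and for $t>n$, we get
$$
\mathbb E|\mathbf c\cdot\hat Q^n(t)-H^n(t)|\le\eta_n(1+t)+K\sqrt n\,(1+t)\big(\mathbb P(G_n^c)^{1/2}+1_{\{t>n\}}\big).
$$
The integral of the right side against $e^{-\gamma t}dt$ tends to $0$. Therefore
$$
\hat J^n(T^n)=\int_0^\infty e^{-\gamma t}\,\mathbb E H^n(t)\,dt+o(1). \tag{5.4}
$$

*The limit.* By (5.4) the costs are bounded, so $\hat B^n\Rightarrow B$ by Lemma 5.5(ii). Since $B$ is continuous, (4.4) gives $H^n(t)\Rightarrow\hat h(W^*(t))$ for each $t$. The second moment bound on $H^n(t)$ gives convergence of the means and justifies dominated convergence in (5.4). Thus $\hat J^n(T^n)\to J^*(0)$ by Theorem 4.1. The convergence of the processes follows from (5.3) and $\hat I^n=\hat W^n-\hat B^n$. ∎

## 6. Proofs of Lemmas 5.3–5.5 and Theorem 5.1

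Below, $\xi_k$ denotes the sum of the first $k$ terms of any one of the five sequences, with $\xi_0=0$.

### 6.1. Proof of Lemma 5.3

Put $x=8\theta^{-1}\log n$. Let $G_n$ be the event that, for all five sequences,
$$
|\xi_k-\xi_j-(k-j)|\le\epsilon(k-j)+x,\qquad 0\le j<k\le n^3. \tag{6.1}
$$
By (3.2) and Markov's inequality, each of these inequalities fails with probability at most $2e^{-\theta x}=2n^{-8}$. There are at most $5n^6$ of them, so $\mathbb P(G_n^c)\le10n^{-2}$.

Work on $G_n$, and let $N$ be a primitive process with rate $\nu$. For large $n$ we have $\xi_{n^3}\ge n^3/2-x>\nu n^2$, so $N(n^2)<n^3$. Given $[s,s+\ell]\subset[0,n^2]$, put $j=N(s)$ and $d=N(s+\ell)-j$. Then
$$
\xi_{j+d}-\xi_{j+1}\le\nu\ell\le\xi_{j+d+1}-\xi_j .
$$
By (6.1),
$$
(1-\epsilon)(d-1)-x\le\nu\ell\le(1+\epsilon)(d+1)+x,
$$
where the first inequality is trivial if $d\le1$. Since $\epsilon\le1/2$,
$$
\frac{\nu\ell}{1+\epsilon}-x-1\le d\le\frac{\nu\ell}{1-\epsilon}+2x+1 .
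$$
By (2.1) and (3.1), the rates $\nu,\nu'$ of each pair in the lemma satisfy $\nu/(1-\epsilon)\le\nu'/(1+\epsilon)$ for large $n$. The upper bound for $N$ and the lower bound for $N'$ now give (5.1), because $3x+2=M_n$. ∎

### 6.2. Proof of Lemma 5.4

We drop $n$ from the notation for the processes, the thresholds, $r^n$ and $M_n$. Since $l_0\ge1+24/\theta$, for large $n$ we have
$$
M+1<L\le C-1 .
$$
The path $Q$ is a right continuous step function, and each coordinate jumps by at most $1$. So if a condition on the state holds at time $t$ and fails at time $0$, there is a smallest $s\in(0,t]$ such that it holds throughout $[s,t]$, and it fails for $Q(s-)$.

**(a)** Let $Y=\min\{rQ_1,Q_3\}$. We may assume $Y(t)\ge C$. Let $s$ be the smallest time such that $Y\ge C$ on $[s,t]$. Then $Y(s-)<C$, so $Y(s)\le C+1+r$.

Whenever $Y\ge C$, each of (R1)–(R3) selects Class 1. Thus nothing enters Buffer 3 during $(s,t]$, and $Q_3(t)\le Q_3(s)$. Also $T_1(t)=T_1(s)+t-s$, so (5.1) for $(A_1,S_1)$ gives $Q_1(t)\le Q_1(s)+M$. Hence
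$$
Y(t)\le Y(s)+rM\le C+1+r(M+1).
$$

**(b)** Let $Q_3(t)=0$. We may assume $Q_2(t)>0$. Let $s$ be the smallest time such that $Q_2>0$ and $Q_3<L$ on $[s,t]$. On this interval (R2) applies and selects Class 2. So $T_2(t)=T_2(s)+t-s$, while $T_3(t)\le T_3(s)+t-s$. Applying (5.1) to $(S_3,S_2)$ and to $(A_2,S_2)$ gives
$$
Q_3(s)\le Q_3(t)+M=M,\qquad Q_2(t)\le Q_2(s)+M .
$$
The first inequality shows that $Q_3(s-)\le M+1<L$. By the minimality of $s$, we must have $Q_2(s-)=0$. Then $Q_2(s)\le1$, and the second inequality gives $Q_2(t)\le M+1$.

**(c)** This part holds on every sample path. Define
$$
\psi(y)=\kappa_n\,\mu^n_2\sqrt n\,\Psi\Big(\frac{y}{\mu^n_3\sqrt n}\Big),\qquad F=Q_2-\psi(Q_2+Q_3).
$$
By the choice of $\kappa_n$, the function $\psi$ is nondecreasing and $1$-Lipschitz, with $\psi(0)=0$. So $F$ is nondecreasing in $Q_2$ and nonincreasing in $Q_3$, and $F\ge-Q_3$. Also, since $\kappa_n\le1$,
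$$
rQ_1+F=\mu^n_2\big[W_1-\kappa_n\sqrt n\,\Psi(W_2/\sqrt n)\big]\ge\mu^n_2\,\Delta. \tag{6.2}
$$
By the equality in (6.2), it suffices to show that $F\ge-C-1$ at all times.

*Class 2 is served only when $F>-C$.* Under (R2) this follows from $F\ge-Q_3$ and $Q_3<C-1$. Under (R3) we have $\Delta>0$ and $rQ_1<C-L+2\le C$, so it follows from (6.2).

Now $F(0)=0$. At a jump with no Class 2 completion, $Q_2$ does not decrease and $Q_3$ does not increase, so $F$ does not decrease. Suppose there is a Class 2 completion at time $u$, possibly together with other events. Class 2 was in service just before $u$, so $F(u-)>-C$. Moreover $Q_2(u)\ge Q_2(u-)-1$ and $Q_3(u)\le Q_3(u-)+1$, so $F(u)\ge F(u-)-1>-C-1$. Induction over the jumps completes the proof. ∎

### 6.3. Proof of Lemma 5.5

**(i)** Let $N(s)=\max\{k:\xi_k\le s\}$ and $\tau=N(t)+1$. For $s\le t$, the inequalities $\xi_{N(s)}\le s<\xi_{N(s)+1}$ give
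$$
|N(s)-s|\le1+\max_{k\le\tau}|\xi_k-k| .
$$
The index $\tau$ is a stopping time for the martingale $\xi_k-k$, and $\mathbb E\tau\le K(1+t)$ by the elementary renewal theorem. Doob's inequality and Wald's second identity yield $\mathbb E\sup_{s\le t}|N(s)-s|^2\le K(1+t)$. After scaling,
$$
\mathbb E\|\hat A^n\|_t^2+\mathbb E\|\hat S^n\|_t^2\le K(1+t). \tag{6.3}
$$
The first claim follows from (2.3) and $\bar T^n_j(s)\le s$. The second follows from $Q^n_1+Q^n_2+Q^n_3\le A^n_1+A^n_2$.

**(ii)** By (2.2),
$$
\begin{aligned}
\sqrt n\,\big(\mu^n_k\bar T^n_k(t)-\lambda^n_kt\big)&=\hat A^n_k(t)-\hat S^n_k(\bar T^n_k(t))-\hat Q^n_k(t),\qquad k=1,2,\\
\sqrt n\,\big(\mu^n_3\bar T^n_3(t)-\lambda^n_2t\big)&=\hat A^n_2(t)-\hat S^n_3(\bar T^n_3(t))-\hat Q^n_2(t)-\hat Q^n_3(t).
\end{aligned}
$$
By (6.3) and the bound on the costs, the right sides are bounded in $L^1(e^{-\gamma t}dt\otimes\mathbb P)$. Hence $\mathbb E\int_0^\infty e^{-\gamma t}|\bar T^n(t)-\rho t|\,dt\to0$. The $\bar T^n$ are uniformly Lipschitz, so the convergence is locally uniform in probability. The remaining claim follows from (2.3), the functional central limit theorem for renewal processes and the random time change lemma [3, Section 14]. ∎

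### 6.4. Proof of Theorem 5.1

Pass to a subsequence along which the costs converge to their lower limit, which we may assume finite. We construct a control for (4.3), with $w=0$, that costs no more than this limit.

*A limit control.* Since $\hat I^n$ is nondecreasing,
$$
|\hat I^n(t)|\le\int_t^{t+1}|\hat W^n(s)|\,ds+\|\hat B^n\|_{t+1}.
$$
For each $t$, the right side has mean bounded in $n$. By tightness and Lemma 5.5(ii), along a further subsequence
$$
\big(\hat A^n,\hat S^n,\hat B^n,(\hat I^n(p))_{p\in\mathbb Q_+}\big)\Rightarrow\big(\hat A,\hat S,B,(I^\circ(p))_{p\in\mathbb Q_+}\big),
$$
with the product topology in the last component. Put $I(t)=\inf_{p>t}I^\circ(p)$, coordinatewise. This process is nonnegative, nondecreasing and right continuous.

*Its cost.* Realize the convergence almost surely, by the Skorohod representation theorem. By monotonicity, $\hat I^n(t)\to I(t)$ at every continuity point $t>0$ of $I$. So $\hat W^n(t)\to B(t)+I(t)$ for almost every $t$, and $B+I\ge0$ everywhere by right continuity. By (4.1), $\hat h(\hat W^n)\le(1+\eta_n)\,\mathbf c\cdot\hat Q^n$. Fatou's lemma gives
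$$
\mathbb E\int_0^\infty e^{-\gamma t}\hat h\big(B(t)+I(t)\big)\,dt\le\lim_n\hat J^n(\tilde T^n). \tag{6.4}
$$

*It does not anticipate $B$.* Fix $p\in\mathbb Q_+$ and return to the original probability space. We restart the primitive processes as in [2, Lemma 7.6]. For each primitive process $N^n$, let $n\tau^n$ be the time of the renewal whose index is the corresponding coordinate of $\pi^n(p)$. The five processes
$$
\hat N^n(\tau^n+\cdot)-\hat N^n(\tau^n) \tag{6.5}
$$
are functions of the terms with indices beyond $\pi^n(p)$. For fixed $m$, the terms beyond $m$ are independent of $\mathcal G(m)$, and their law does not depend on $m$. Summing over the values $m$ of $\pi^n(p)$ shows that the processes (6.5) are jointly independent of $\mathcal G^n_p$.

On the other hand, for $s\le p$, both $\hat I^n(s)$ and $\hat B^n(s)=\Lambda^n\hat Q^n(s)-\hat I^n(s)$ are $\mathcal G^n_p$-measurable, because $\hat Q^n(s)$ is a function of $\pi^n(s)$.

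By the strong law of large numbers and Lemma 5.5(ii), $\tau^n$ converges in probability to $p$ for $A^n_k$ and to $\rho_jp$ for $S^n_j$. Hence, jointly with the convergence above, the processes (6.5) converge to
$$
\hat A_k(p+\cdot)-\hat A_k(p)\qquad\text{and}\qquad\hat S_j(\rho_jp+\cdot)-\hat S_j(\rho_jp).
$$
By (4.2), these limits determine $B(p+\cdot)-B(p)$. Independence is preserved under convergence in law, so $B(p+\cdot)-B(p)$ is independent of
$$
\mathcal F^\circ_p=\sigma\{B(s),I^\circ(s):s\in\mathbb Q\cap[0,p]\}.
$$
Letting $p\downarrow t$ shows that $B$ is a Brownian motion for the filtration $\mathcal F_t=\bigcap_{p>t}\mathcal F^\circ_p$, to which $I$ is adapted. Thus $I$ is one of the controls in (4.3), and the left side of (6.4) is at least $J^*(0)$. ∎

## Appendix A. One-dimensional Skorohod map

The definition of $\Gamma$ gives $\|\Gamma(f)-\Gamma(f')\|_t\le2\|f-f'\|_t$. We also use the following stability property (compare [9, 17]).

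**Lemma A.1.** *Let $z=f+y$, where $y$ is continuous and nondecreasing with $y(0)=0$. Let $\delta\ge0$. Suppose that $z\ge-\delta$ on $[0,t]$ and $\int_0^t1_{\{z(s)>\delta\}}\,dy(s)=0$. Then $\|z-\Gamma(f)\|_t\le\delta$.*

*Proof.* Fix $u\le t$ and put $a=\sup_{s\le u}f(s)^-$. We must show that $|y(u)-a|\le\delta$.

For $s\le u$ we have $y(u)\ge y(s)\ge-f(s)-\delta$. Since also $y(u)\ge0$, this gives $y(u)\ge a-\delta$.

Conversely, $y(s)=z(s)-f(s)\le\delta+a$ for $dy$-almost every $s\le u$. Since $y$ is continuous, it maps the measure $dy$ on $[0,u]$ to Lebesgue measure on $[0,y(u)]$. Hence $y(u)\le a+\delta$. ∎
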